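# The Center of the Category of $(\mathfrak g,K)$-Modules for Linear Real Reductive Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the center of the category of $(\mathfrak g,K)$-modules for every linear real reductive group, quasi-split or not. It is an algebra of polynomial functions on the parameters of the principal series, cut out by explicit linear relations between values and first derivatives. The proof uses partial traces over finite-dimensional representations. As an application, we show that for $\mathrm{Sp}(n,1)$ with $n\ge3$ and for $F_{4(-20)}$ the center is not a completion of the algebra generated by the centers of $U(\mathfrak g)$ and of the group.

*2020 Mathematics Subject Classification:* 22E47; 17B35

## 1 Introduction

The center of an abelian category is the ring of endomorphisms of its identity functor. Bernstein [1] computed it for smooth representations of a reductive $p$-adic group: it is the ring of regular functions on the variety of cuspidal supports.

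The archimedean counterpart is the center $\mathscr Z(G)$ of the category of all $(\mathfrak g,K)$-modules of a real reductive group $G$. It was studied by Muić and Savin [14], who described it in terms of the center $Z(\mathfrak g)$ of $U(\mathfrak g)$ when $G$ is quasi-split. For example, for a complex group it is an inverse limit of quotients of $Z(\mathfrak g)$. (We quote these results from Hausel's recent account [5].) We are not aware of an explicit description for general groups.

In this paper, we give such a description for all linear real reductive groups. We begin with the notation needed to state it.

### 1.1 The center and the principal series

Let $\mathbf G$ be a connected reductive algebraic group over $\mathbb R$. Let $G\subset\mathbf G(\mathbb C)$ be a subgroup that contains the identity component $\mathbf G(\mathbb R)^0$ with finite index, for instance $\mathbf G(\mathbb R)$ itself. Fix a maximal compact subgroup $K$ and put $Z_K=Z(G)\cap K$. All Lie algebras are complexified.

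Let $MAN$ be a minimal parabolic subgroup, $\mathfrak t\subset\mathfrak m$ a Cartan subalgebra, and $\mathfrak h=\mathfrak t\oplus\mathfrak a$. Denote by $\Phi$ and $W$ the root system and the Weyl group of $(\mathfrak g,\mathfrak h)$, and by $W_{\mathbb R}\subset W$ the stabilizer of $\mathfrak a$. For $\beta\in\mathfrak h^*$, let $\bar\beta$ be obtained from $\beta$ by changing the sign of its $\mathfrak t^*$-component.

Each $z\in\mathscr Z(G)$ acts by a scalar on the principal series $\operatorname{Ind}_{MAN}^G(\sigma\otimes e^\nu)$. Attach to this representation the character $\omega$ by which $Z_K$ acts, and the elements $\lambda\in\mathfrak h^*$ such that $\lambda|_{\mathfrak t}$ represents the infinitesimal character of $\sigma$ and $\lambda|_{\mathfrak a}=\nu$. Let $\Omega_\omega\subset\mathfrak h^*$ be the set of all $\lambda$ that occur with a given $\omega$. It is a $W_{\mathbb R}$-stable countable union of translates of $\mathfrak a^*$.

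For an indivisible restricted root $\alpha\in\mathfrak a^*$, we use the following notation:

- $\Phi_\alpha$ is the set of roots whose restriction to $\mathfrak a$ lies in $\mathbb Z\alpha$, and $W_\alpha$ is its Weyl group;
- $\ell_\alpha=2$ if $2\alpha$ is a restricted root, and $\ell_\alpha=1$ otherwise;
- $\lambda$ is *$\alpha$-integral* if $\langle\lambda,\beta^\vee\rangle\in\mathbb Z$ for all $\beta\in\Phi_\alpha$;
- $k_\alpha(\lambda)$ is the number of pairs $\pm\beta\in\Phi_\alpha$ orthogonal to $\lambda$;
- $\partial_\alpha$ is the derivative in the direction $\alpha$.

### 1.2 Main results

**Theorem 1.1.** *The scalar by which $z\in\mathscr Z(G)$ acts on a principal series depends only on $(\omega,\lambda)$. This identifies $\mathscr Z(G)$ with $\prod_\omega\mathscr A_\omega$. Here $\mathscr A_\omega$ is the algebra of $W_{\mathbb R}$-invariant functions $f\colon\Omega_\omega\to\mathbb C$ that are polynomial on each translate of $\mathfrak a^*$ and satisfy, for every indivisible restricted root $\alpha$ and every $\alpha$-integral $\lambda\in\Omega_\omega$:*

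**(A)** *if $k_\alpha(\lambda)<\ell_\alpha$, then $f(w\lambda)=f(\lambda)$ for all $w\in W_\alpha$ with $w\lambda\in\Omega_\omega$;*

**(B)** *if $\ell_\alpha=2$ and $k_\alpha(\lambda)=0$, then for every root $\beta$ restricting to $\alpha$,*
$$(\partial_\alpha f)(\lambda)=(\partial_\alpha f)(s_\beta\lambda)+(\partial_\alpha f)(s_{\bar\beta}\lambda).$$

The restriction of any $W$-invariant polynomial satisfies (A) and (B), and these restrictions correspond to $Z(\mathfrak g)$. The theorem also shows that the center can contain elements of a different nature.

**Theorem 1.2** (Section 7.2). *Let $G=\mathrm{Sp}(n,1)$ with $n\ge3$, or $G=F_{4(-20)}$. There are an element $z\in\mathscr Z(G)$ and a finite length module with trivial central character on which $z$ does not act as any element of $Z(\mathfrak g)$. For $\mathrm{Sp}(n,1)$, the center even separates two irreducible modules with equal infinitesimal and central characters.*

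Thus a description through $Z(\mathfrak g)$ and $Z(G)$ alone is impossible in general. We also compare Theorem 1.1 with Bernstein's $p$-adic theorem in Section 7.

### 1.3 Related works and generalizations

Our main tool is the partial trace of a central element over a finite-dimensional representation. For elements of $Z(\mathfrak g)$, this construction goes back to Kostant [10] and Bernstein [2]. We apply it to arbitrary elements of the center and obtain a version of the translation principle [18]. The reduction to codimension one through a freeness statement is familiar from Soergel's work on category $\mathcal O$ [15].

Delorme's Paley–Wiener theorem [4] characterizes the Hecke algebra of $G$ by intertwining conditions on all derivatives of all principal series; see also [16]. This determines the center implicitly, but it does not list the conditions. A related problem, the center of parabolic category $\mathcal O$ in type $A$, was solved by Brundan [3].

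We do not treat nonlinear covering groups. We also do not classify the groups of higher rank for which $Z(\mathfrak g)$ and $Z(G)$ generate a dense subalgebra of the center.

### 1.4 Contents

Section 2 fixes the notation and collects known facts. In Section 3, we introduce local centers and translation operators between them. In Section 4, we show that central elements satisfy the conditions of Theorem 1.1. In Section 5, we construct local central elements concentrated at one point, and in Section 6 we use them to finish the proof. Section 7 contains applications and examples. Appendix A proves a lemma on sign characters.

## 2 Notation and preliminaries

### 2.1 Groups and roots

Replace $G$ by its preimage under the isogeny $\mathbf G_{\rm sc}\times Z(\mathbf G)^0\to\mathbf G$. The old category is the direct factor of the new one on which the kernel acts trivially. We may therefore assume that *the derived group of $\mathbf G$ is simply connected*.

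For the structure theory used below, see [8]. Let $\mathbf H$ be the torus with Lie algebra $\mathfrak h$, and let $\Lambda\subset\mathfrak h^*$ be its character lattice. We have $H=G\cap\mathbf H(\mathbb C)=T\times A$, where $T=H\cap M$ is compact abelian and $M=M^0T$. Every character of $T$ is the restriction of an element of $\Lambda$. The subspaces $\mathfrak t^*$ and $\mathfrak a^*$ are defined over $\mathbb Q$, and the elements of $\Lambda$ that are trivial on $T$ span $\mathfrak a^*$.

Let $\Phi_M$ and $W_M$ be the root system and the Weyl group of $\mathfrak m$. Choose positive roots compatibly with $N$, and write $\rho=\rho_M+\rho_{\mathfrak a}$. The group $W_{\mathbb R}$ is the Weyl group of $H$ in $G$, and $W_{\mathbb R}/W_M$ is the restricted Weyl group. We put $r=\dim\mathfrak a$ and write $W_\lambda$ for the stabilizer of $\lambda$ in $W$.

A root is *real* if $\bar\beta=\beta$. For any root $\beta$, the character $\beta+\bar\beta$ of $H$ equals $|\beta|^2$, so it is trivial on $T$.

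### 2.2 Parameters of the principal series

We write characters $\gamma\colon H\to\mathbb C^\times$ additively. For $x\in\mathfrak a^*$, the character $\gamma+x$ is the twist of $\gamma$ by the character $e^x$ of $A$. Put
$$\lambda_\gamma=d\gamma+\rho,\qquad \omega_\gamma=\gamma|_{Z_K},\qquad \Gamma=\{\gamma\mid\langle\lambda_\gamma,\beta^\vee\rangle\ne0\ \text{for all}\ \beta\in\Phi_M\}.$$
Then $\Omega_\omega=\{\lambda_\gamma\mid\gamma\in\Gamma,\ \omega_\gamma=\omega\}$. We set $\Omega=\bigcup_\omega\Omega_\omega$.

The group $W_{\mathbb R}$ acts on $\Gamma$ by
$$w*\gamma=w\gamma+(w\rho_M-\rho_M)+(w\rho_{\mathfrak a}-\rho_{\mathfrak a}).$$
Here the second term is a sum of roots, and the third is regarded as a character of $A$. We have $\lambda_{w*\gamma}=w\lambda_\gamma$, and $w*(\gamma+\mu)=w*\gamma+w\mu$ for $\mu\in\Lambda$.

If $\lambda_\gamma$ is dominant for $\Phi_M$, let $I(\gamma)$ be the normalized principal series in which $\sigma$ has highest weight $\gamma|_T$ and $\nu=\lambda_\gamma|_{\mathfrak a}$. Extend this definition to $\Gamma$ by $W_M$-invariance. We use the following classical facts [17]:

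- every irreducible module is a subquotient of some $I(\gamma)$;
- $I(\gamma)$ and $I(w*\gamma)$ have the same composition factors;
- every family $I(\gamma+x)$, $x\in\mathfrak a^*$, has irreducible members.

If $w\in W$ is a product of reflections in roots that are integral for $\lambda_\gamma$, put
$$w\times\gamma=\gamma+(w\lambda_\gamma-\lambda_\gamma).$$
This character has parameters $(\omega_\gamma,w\lambda_\gamma)$. For $w\in W_M$, it equals $w*\gamma$.

Let $\delta$ be a real root with $n=\langle\lambda_\gamma,\delta^\vee\rangle\in\mathbb Z$, and write $\gamma(\delta^\vee(-1))=(-1)^\varepsilon$. Then
$$s_\delta*\gamma=s_\delta\times\gamma+(\varepsilon+n)\operatorname{sgn}\delta.\tag{2.1}$$
Indeed, the two sides have the same differential. They agree on $T$ because $s_\delta(h)=h\,\delta^\vee(\delta(h))^{-1}$.

The next lemma is proved in Appendix A.

**Lemma 2.1.** *If $\lambda_\gamma=\lambda_{\gamma'}$ and $\omega_\gamma=\omega_{\gamma'}$, then $\gamma'-\gamma$ is a sum of characters $\operatorname{sgn}\delta$ with $\delta$ a real root.*

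### 2.3 Subalgebras of real rank one

Fix an indivisible restricted root $\alpha$. Put
$$\delta=\ell_\alpha\alpha,\qquad\Delta=W_\alpha\delta,\qquad\mathfrak b_\alpha=\{y\in\mathfrak a^*\mid y\perp\alpha\}.$$
The group $W_\alpha$ fixes $\mathfrak b_\alpha$ pointwise. The stabilizer of $\delta$ in $W_\alpha$ is $W_M$, and the stabilizer of the line $\mathbb C\delta$ is $W_\alpha\cap W_{\mathbb R}$. We write elements of $\mathfrak a^*$ as $x=y+s\delta$ with $y\in\mathfrak b_\alpha$, and use $s$ as a coordinate.

The set $\Phi_\alpha\setminus\Phi_M$ generates the root system of a simple real Lie algebra of real rank one. In standard coordinates, the possibilities are as follows ($n\ge2$).

| algebra | root system | $\ell_\alpha$ | $\delta$ | $\Delta$ |
|---|---|---|---|---|
| $\mathfrak{so}(n,1)$ | $B$ or $D$ | 1 | $e_1$ | $\{\pm e_i\}$ |
| $\mathfrak{su}(n,1)$ | $A_n$ | 2 | $e_1-e_{n+1}$ | all roots, type $A_n$ |
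| $\mathfrak{sp}(n,1)$ | $C_{n+1}$ | 2 | $e_1+e_2$ | short roots, type $D_{n+1}$ |
| $\mathfrak f_{4(-20)}$ | $F_4$ | 2 | $e_1$ | short roots, type $D_4$ |

Suppose that $\ell_\alpha=2$. Then $\delta$ is a real root. The roots restricting to $\alpha$ are the $\beta\in\Delta$ with $\langle\beta,\delta^\vee\rangle=1$, and they satisfy $\bar\beta=\delta-\beta=s_\beta\delta$. By induction on height, an odd function $\varphi$ on $\Delta$ is linear as soon as $\varphi(\eta+\eta')=\varphi(\eta)+\varphi(\eta')$ whenever $\eta,\eta',\eta+\eta'\in\Delta$.

We need two results on spherical principal series.

**Proposition 2.2** (Kostant [9]; see also [6]). *Let $\gamma$ be trivial on $T$, so that $\lambda_\gamma=\rho_M+\nu$. Then $I(\gamma)$ is irreducible unless, for some indivisible restricted root $\alpha$,*
$$\frac{(\nu,\alpha)}{(\alpha,\alpha)}\in\Big(\frac p2+1+2\mathbb Z_{\ge0}\Big)\cup\Big(\frac p2+q+2\mathbb Z_{\ge0}\Big),$$
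*where $p$ and $q$ are the multiplicities of $\alpha$ and $2\alpha$.*

The displayed condition implies that $\lambda_\gamma$ is $\alpha$-integral. Indeed, $\rho_M+(\frac p2+q)\alpha$ is a half-sum of positive roots of $\Phi_\alpha$, the weight $\delta$ is $\alpha$-integral, and $q$ is odd when it is nonzero.

**Proposition 2.3** (Johnson [7]). *The spherical principal series of $F_{4(-20)}$ with infinitesimal character $\rho$ has three composition factors. They contain the $\mathrm{Spin}(9)$-types with highest weights $0$, $(\frac12,\frac12,\frac12,\frac12)$ and $(4,0,0,0)$, respectively.*

These three types have dimensions $1$, $16$ and $450$.

### 2.4 Hecke algebras

For a finite-dimensional representation $\tau$ of $K$, let $P_\tau=U(\mathfrak g)\otimes_{U(\mathfrak k)}\tau$ and $\mathscr H(\tau)=\operatorname{End}(P_\tau)^{\rm op}$. The modules $P_\tau$ are projective generators of the category.

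The algebra $\mathscr H(\tau)$ acts on $\operatorname{Hom}_K(\tau,X)$ for every module $X$. Its simple modules are the nonzero spaces $\operatorname{Hom}_K(\tau,\pi)$ with $\pi$ irreducible, and these are pairwise non-isomorphic [13]. Its action on the principal series gives a homomorphism
$$\mathscr H(\tau)\longrightarrow\widetilde{\mathscr H}(\tau)=\bigoplus_{\sigma\in\widehat M}\operatorname{End}\big(\operatorname{Hom}_M(\tau,\sigma)\big)\otimes\mathbb C[\mathfrak a^*].\tag{2.2}$$

**Proposition 2.4** (cf. [11, 12]). *The map (2.2) is injective. There is a polynomial subalgebra $R\subset Z(\mathfrak g)$ in $r$ variables over which both sides are free of finite rank.*

*Proof.* Let $\mathfrak g=\mathfrak k\oplus\mathfrak p$. The degree filtration gives $\operatorname{gr}\mathscr H(\tau)=(S(\mathfrak p)\otimes\operatorname{End}\tau)^K$. The leading term of (2.2) is restriction from $\mathfrak p$ to $\mathfrak a$, and this is injective because $K\mathfrak a$ is Zariski dense in $\mathfrak p$.

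Choose $r$ homogeneous elements of $S(\mathfrak g)^{\mathfrak g}$ whose restrictions form a system of parameters of $\mathbb C[\mathfrak a^*]$. Let $R$ be generated by lifts of them. By the Kostant–Rallis theorem [11], $\operatorname{gr}\mathscr H(\tau)$ is free of finite rank over the polynomial ring $S(\mathfrak p)^K$. Both this ring and $\mathbb C[\mathfrak a^*]$ are free of finite rank over the algebra generated by the system of parameters. The claim follows by lifting bases. ∎

## 3 Local centers and translation

### 3.1 The global center

An element $z\in\mathscr Z(G)$ defines a central element of each $\mathscr H(\tau)$. For generic $x$, the space $\operatorname{Hom}_K(\tau,I(\gamma+x))$ is zero or a simple module. Hence $z$ acts on $I(\gamma)$ by a scalar $f_z(\gamma)$. The function $f_z$ is $W_{\mathbb R}$-invariant and polynomial on each component of $\Gamma$.

Conversely, any such function $f$ defines a central element of $\widetilde{\mathscr H}(\tau)$. Suppose that this element lies in $\mathscr H(\tau)$ for all $\tau$. Considering $\tau\oplus\tau'$, we see that it commutes with all maps $P_\tau\to P_{\tau'}$, so it defines an element of $\mathscr Z(G)$. Thus
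$$\mathscr Z(G)=\{f\mid f\in\mathscr H(\tau)\ \text{for all}\ \tau\}.\tag{3.1}$$

### 3.2 Local centers

For $\lambda\in\mathfrak h^*$, the set $\Gamma(\lambda)=\{\gamma\in\Gamma\mid\lambda_\gamma\in W\lambda\}$ is finite. A *germ over $\lambda$* is a $W_{\mathbb R}$-invariant family of formal power series $x\mapsto f(\gamma+x)$ on $\mathfrak a^*$, indexed by $\gamma\in\Gamma(\lambda)$.

Let $\chi\subset Z(\mathfrak g)$ be the maximal ideal attached to $\lambda$. The $\chi$-adic completion $\mathscr H(\tau)_\lambda$ of $\mathscr H(\tau)$ embeds into the completion of $\widetilde{\mathscr H}(\tau)$. The *local center* $\mathscr Z(\lambda)$ is the algebra of germs over $\lambda$ that lie in $\mathscr H(\tau)_\lambda$ for all $\tau$.

The argument of Section 3.1, applied to the modules $P_\tau/\chi^jP_\tau$, identifies $\mathscr Z(\lambda)$ with the center of the category of finite length modules with generalized infinitesimal character $\lambda$. The $W_{\mathbb R}$-invariance holds because the traces of elements of $\mathscr H(\tau)$ on the principal series are invariant.

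The algebra $\mathscr Z(\lambda)$ contains the projectors onto the characters of $Z_K$. It also contains the image of the completion of $Z(\mathfrak g)$. Explicitly, a $W_\lambda$-invariant power series $u$ on $\mathfrak h^*$ gives the germ
$$\gamma+x\longmapsto u(w^{-1}x),\qquad\text{where}\ \lambda_\gamma=w\lambda.\tag{3.2}$$

**Lemma 3.1.** *Let $f$ be a germ over $\lambda$. Suppose that for every irreducible $\pi$ there is $z_\pi\in\mathscr Z(\lambda)$ whose power series agrees with that of $f$ at all $\gamma\in\Gamma(\lambda)$ such that $\pi$ occurs in $I(\gamma)$. Then $f\in\mathscr Z(\lambda)$.*

*Proof.* The algebra $\mathscr H(\tau)_\lambda$ is finite over a complete local ring, so $1=\sum\epsilon_i$ is a sum of primitive idempotents. Each $\epsilon_i$ is nonzero on exactly one simple module $\operatorname{Hom}_K(\tau,\pi_i)$. If $\pi_i$ does not occur in $I(\gamma)$, then $\epsilon_i$ vanishes on $\operatorname{Hom}_K(\tau,I(\gamma))$. By Nakayama's lemma, it also vanishes on the formal deformation of this space. Therefore $f=\sum\epsilon_iz_{\pi_i}\in\mathscr H(\tau)_\lambda$. ∎

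### 3.3 Partial traces

Let $V$ be a finite-dimensional algebraic representation of $\mathbf G$. Let $z$ belong to the center $\prod_{W\lambda}\mathscr Z(\lambda)$ of the category of finite length modules. Define $\operatorname{tr}_Vz$ on a module $X$ as the composition
$$X\longrightarrow X\otimes V\otimes V^*\xrightarrow{\,z_{X\otimes V}\otimes1\,}X\otimes V\otimes V^*\longrightarrow X.$$
This is again a central element. Put $D=\prod_{\beta>0}\beta^\vee$.

**Lemma 3.2.** *For $\gamma\in\Gamma$, we have*
$$D(\lambda_\gamma+x)\,f_{\operatorname{tr}_Vz}(\gamma+x)=\sum_{\mu\in\Lambda}\dim V_\mu\cdot D(\lambda_\gamma+\mu+x)\,f_z(\gamma+\mu+x).$$
*The terms with $\gamma+\mu\notin\Gamma$ are zero, since their factor $D$ vanishes identically.*

*Proof.* If $z\in Z(\mathfrak g)$, then $\operatorname{tr}_Vz\in Z(\mathfrak g)$. The formula is then an identity of polynomials on $\mathfrak h^*$, due to Bernstein [2]. It follows from Weyl's dimension formula by taking for $X$ a finite-dimensional module with sufficiently dominant highest weight.

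In general, let $X=I(\gamma+x)$, with coefficients in $\mathbb C[[\mathfrak a^*]]$. The element $z$ acts on each $K$-isotypic component of $X\otimes V$ by passage to the limit. Filter $V$ by its $\mathfrak a$-weights. The resulting graded pieces of $X\otimes V$ are direct sums of modules $I(\gamma+\mu+x)$, and $z$ acts on these by $f_z(\gamma+\mu+x)$.

Now extend scalars to the fraction field $E$ of $\mathbb C[[\mathfrak a^*]]$. Two elements $\lambda_\gamma+\mu+x$ are $W$-conjugate only if they are $W_M$-conjugate. Hence the filtration splits, and there is $u\in Z(\mathfrak g)\otimes E$ with
$$u(\lambda_\gamma+\mu+x)=f_z(\gamma+\mu+x)$$
for all weights $\mu$ of $V$ such that $\gamma+\mu\in\Gamma$. So $z$ and $u$ act on $X\otimes V$ in the same way, and the first case applies. ∎

### 3.4 Translation of central elements

Let $D_\lambda$ be the product of the positive coroots that vanish on $\lambda$.

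**Proposition 3.3.** *Let $\lambda\in\mathfrak h^*$, $\mu\in\Lambda$ and $f\in\mathscr Z(\lambda+\mu)$. Then*
$$(T_{\lambda,\mu}f)(\gamma+x)=\sum_{\substack{w\in W\\w\lambda=\lambda_\gamma}}f(\gamma+w\mu+x)\,\frac{D_{\lambda+\mu}(w^{-1}x)}{D_\lambda(w^{-1}x)}\tag{3.3}$$
*defines an element of $\mathscr Z(\lambda)$. In particular, the right-hand side has no poles.*

*Proof.* Write $D(\lambda+\xi)=D_\lambda(\xi)U_\lambda(\xi)$. The series $U_\lambda$ is invertible and $W_\lambda$-invariant, so it defines a unit of $\mathscr Z(\lambda)$.

Assume first that
$$v\lambda+\mu\in W(\lambda+\mu)\quad\text{implies}\quad v\lambda=\lambda\qquad(v\in W).\tag{3.4}$$
Apply Lemma 3.2 to the virtual representation with character $\sum_{w\in W}e^{w\mu}$ and to $f/U_{\lambda+\mu}$, extended by zero to the other infinitesimal characters. By (3.4), only the $w$ with $w\lambda=\lambda_\gamma$ contribute. Since $D$ is anti-invariant, the result is $(T_{\lambda,\mu}f)/U_\lambda$.

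In general, choose $\mu_1\in\Lambda$ very far from all walls. The real parts of all $v\lambda+\mu_1$ lie in one open chamber, so (3.4) holds for $(\lambda,\mu_1)$. It also holds for $(\lambda+\mu_1,\mu-\mu_1)$. Indeed, in an equality
$$v(\lambda+\mu_1)=\mu_1-\mu+v'(\lambda+\mu),$$
the real parts of $\lambda+\mu_1$ and of the right-hand side lie in that same chamber, so $v=1$. Finally, $\lambda+\mu_1$ is regular, and therefore $T_{\lambda,\mu}=T_{\lambda,\mu_1}\circ T_{\lambda+\mu_1,\mu-\mu_1}$. ∎

## 4 Relations satisfied by central elements

All the relations come from the absence of poles in (3.3).

Let $\Psi\subset\Phi$ be a subsystem with $\Psi=\Phi\cap\mathbb Q\Psi$, and suppose that $\lambda=\lambda_\gamma$ is regular and integral for $\Psi$. A base of $\Psi$ extends to a base of $\Phi$, and the derived group is simply connected. So there is $\mu\in\Lambda$ such that the roots orthogonal to $\lambda_0=\lambda-\mu$ are exactly those of $\Psi$.

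If $\Psi\cap\Phi_M=\varnothing$, then $\gamma-\mu\in\Gamma$. Evaluating $T_{\lambda_0,\mu}f$ at $\gamma-\mu+x$, we find that for $f\in\mathscr Z(\lambda)$
$$\sum_{w\in W_{\lambda_0}}\operatorname{sgn}(w)\,f(w\times\gamma+x)\quad\text{is divisible by}\quad D_{\lambda_0}(x).\tag{4.1}$$

**Proposition 4.1.** *Let $\gamma\in\Gamma$, $\lambda=\lambda_\gamma$ and $f\in\mathscr Z(\lambda)$.*

(i) *If $\lambda$ is regular and $\langle\lambda,\beta^\vee\rangle\in\mathbb Z$, then $f(s_\beta\times\gamma)=f(\gamma)$.*

(ii) *If $\lambda$ is regular and $\alpha$-integral and $\ell_\alpha=2$, then*
$$\varphi(w^{-1}\delta)=(\partial_\delta f)(w\times\gamma),\qquad w\in W_\alpha,$$
*defines a linear function $\varphi$ on $\Delta$.*

(iii) *Suppose that $\lambda$ is $\alpha$-integral, $\ell_\alpha=2$, and the roots orthogonal to $\lambda$ form a single pair $\pm\beta_0\in\Phi_\alpha$. Then $f(w\times\gamma)=f(\gamma)$ for all $w\in W_\alpha$ with $w\times\gamma\in\Gamma$.*

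*Proof.* (i) For $\beta\in\Phi_M$, this is the $W_M$-invariance of $f$. Otherwise, apply (4.1) to $\Psi=\{\pm\beta\}$ and put $x=0$.

(ii) The function $\varphi$ is well defined by $W_M$-invariance. Let $\beta$ restrict to $\alpha$. Since $\delta=\beta+\bar\beta$, the character $\operatorname{sgn}\delta$ is trivial. By (2.1), the two actions of $s_\delta$ agree, so $\varphi$ is odd.

The set $\Psi=\{\pm\beta,\pm\bar\beta,\pm\delta\}$ has type $A_2$ and does not meet $\Phi_M$. It equals $\Phi\cap\mathbb Q\Psi$, because $G_2$ does not occur in the table. Put $x=s\delta$ in (4.1). The sum is divisible by $s^3$, and its coefficient of $s$ is
$$\sum_{w\in W_{\lambda_0}}\operatorname{sgn}(w)\,\varphi(w^{-1}\delta)=2\big(\varphi(\delta)-\varphi(\beta)-\varphi(\bar\beta)\big).$$
So this expression vanishes. Replacing $\gamma$ by the characters $w\times\gamma$, we see that $\varphi$ is additive on all of $\Delta$. Hence it is linear.

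(iii) Take $\beta_0>0$. Choose $\mu\in\Lambda$ such that $\lambda'=\lambda-\mu$ is regular, and put $\gamma'=\gamma-\mu$ and $g=T_{\lambda',\mu}f$. Then
$$g(w\times\gamma'+x)=f(w\times\gamma+x)\,\langle x,w\beta_0^\vee\rangle,\qquad w\in W_\alpha.$$
Let $\varphi$ be the linear function attached to $g$ by (ii), and let $\eta=w^{-1}\delta$. If $w\times\gamma\in\Gamma$, then $\langle\eta,\beta_0^\vee\rangle\neq0$ and
$$\varphi(\eta)=f(w\times\gamma)\,\langle\eta,\beta_0^\vee\rangle.$$
Otherwise, $\langle\eta,\beta_0^\vee\rangle=0$ and $\varphi(\eta)=0$.

As $(ws_{\beta_0})\times\gamma=w\times\gamma$, we obtain $\varphi\circ s_{\beta_0}=-\varphi$. A linear function with this property is a multiple of $\beta_0^\vee$. Hence $f(w\times\gamma)$ does not depend on $w$. ∎

**Corollary 4.2.** *For $z\in\mathscr Z(G)$, the value $f_z(\gamma)$ depends only on $(\omega_\gamma,\lambda_\gamma)$. The resulting functions on the sets $\Omega_\omega$ satisfy (A) and (B).*

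*Proof.* Write $f=f_z$, and let $\delta$ be a real root. The number $\varepsilon$ in (2.1) is constant on each component of $\Gamma$. The characters $\gamma$ with $\lambda_\gamma$ regular and $\langle\lambda_\gamma,\delta^\vee\rangle\in\varepsilon+1+2\mathbb Z$ are Zariski dense in that component. For these $\gamma$, Proposition 4.1(i) and (2.1) give
$$f(\gamma)=f(s_\delta\times\gamma)=f\big(s_\delta*(s_\delta\times\gamma)\big)=f(\gamma+\operatorname{sgn}\delta).$$
This equality therefore holds everywhere, and the first claim follows from Lemma 2.1.

Now let $\lambda$ be $\alpha$-integral. The points $\lambda+y$ with $y\in\mathfrak b_\alpha$ are $\alpha$-integral and have the same $k_\alpha$. At these points, (A) and (B) are polynomial identities in $y$. For generic $y$, no root outside $\Phi_\alpha$ is orthogonal to $\lambda+y$, and Proposition 4.1 applies. ∎

## 5 Central elements concentrated at one point

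### 5.1 Good points

For $\lambda\in\Omega$, let $\mathfrak b(\lambda)$ be the smallest subspace of $\mathfrak h^*$ that is defined over $\mathbb Q$ and satisfies $\lambda\in\Lambda_{\mathbb Q}+\mathfrak b(\lambda)$. It lies in $\mathfrak a^*$. We call $\lambda$ *good* if $\dim\mathfrak b(\lambda)\ge r-1$. In each component of $\Omega$, the remaining points lie in a countable union of affine subspaces of codimension at least $2$.

Let $\Phi(\lambda)$ be the set of roots orthogonal to $\mathfrak b(\lambda)$. It contains every root $\beta$ with $\langle\lambda,\beta^\vee\rangle\in\mathbb Q$. For good $\lambda$, it equals $\Phi_M$ or some $\Phi_\alpha$.

We put $\ell(\lambda)=\ell_\alpha$ if $\Phi(\lambda)=\Phi_\alpha$ and $\lambda$ is $\alpha$-integral, and $\ell(\lambda)=0$ otherwise. Let $k(\lambda)=\deg D_\lambda$. Both $\Phi(\lambda)$ and $\ell(\lambda)$ are unchanged under translation by $\Lambda$.

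**Lemma 5.1.** *If $\lambda,w\lambda\in\Omega$, then $w\in W_{\mathbb R}\cdot W(\Phi(\lambda))$.*

*Proof.* We have $w\mathfrak b(\lambda)=\mathfrak b(w\lambda)\subset\mathfrak a^*$. Choose a real $y\in\mathfrak b(\lambda)$ that is orthogonal only to the roots in $\Phi(\lambda)$. There are $u,u'\in W_{\mathbb R}$ such that $uy$ and $u'wy$ are dominant for the restricted roots. They are then dominant for $\Phi$, and hence equal. So $u^{-1}u'w\in W_y=W(\Phi(\lambda))$. ∎

Let $\lambda\in\Omega_\omega$, and let $h\in\mathbb C[[\mathfrak a^*]]$ be invariant under $W_\lambda\cap W_{\mathbb R}$. Denote by $[h]_{\omega,\lambda}$ the germ that equals $h$ at every $\gamma$ with parameters $(\omega,\lambda)$ and vanishes outside the $W_{\mathbb R}$-orbits of these $\gamma$. The aim of this section is the following result.

**Proposition 5.2.** *Let $\lambda\in\Omega_\omega$ be good. Suppose that $\ell(\lambda)\le k(\lambda)$, or that $h$ is divisible by $s^{\ell(\lambda)-k(\lambda)}$. Then $[h]_{\omega,\lambda}\in\mathscr Z(\lambda)$.*

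### 5.2 Translates of spherical idempotents

**Lemma 5.3.** *Let $\lambda=\lambda_\gamma$ be regular. Let $\mu\in\Lambda$ be such that $\gamma_1=\gamma+\mu$ is trivial on $T$ and $I(\gamma_1)$ is irreducible. Then $\mathscr Z(\lambda)$ contains a germ that equals $D_{\lambda+\mu}(v^{-1}x)$ at the characters $v\times\gamma$, $v\in W_{\lambda+\mu}$, and vanishes outside their $W_{\mathbb R}$-orbits.*

*Proof.* Suppose that $I(\gamma_1)$ occurs in $I(\gamma')$. Then $I(\gamma')$ contains the trivial $K$-type and has the same spherical function, so $\gamma'\in W_{\mathbb R}*\gamma_1$. By Lemma 3.1, the characteristic function $\mathbf 1$ of this orbit lies in $\mathscr Z(\lambda+\mu)$.

Consider $T_{\lambda,\mu}\mathbf 1$ at a character $\gamma'$ with $\lambda_{\gamma'}=w\lambda$. It equals $D_{\lambda+\mu}(w^{-1}x)$ if $\gamma'+w\mu=u*\gamma_1$ for some $u\in W_{\mathbb R}$, and it is zero otherwise. This condition means that $w=uv$ with $v\in W_{\lambda+\mu}$ and
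$$\gamma'=u*(\gamma_1-v\mu)=u*(v\times\gamma).$$
So $T_{\lambda,\mu}\mathbf 1$ is the required germ. ∎

### 5.3 Proof of Proposition 5.2

Write $\ell=\ell(\lambda)$ and $k=k(\lambda)$.

*Step 1: reduction to regular $\lambda$.* Let $\mu\in\Lambda$ be such that $\lambda+\mu$ is regular, and let $\omega'=\omega+\mu|_{Z_K}$. By (3.3),
$$T_{\lambda,\mu}[g]_{\omega',\lambda+\mu}=\Big[\sum_{w\in W_\lambda\cap W_{\mathbb R}}(g/D_\lambda)(w^{-1}x)\Big]_{\omega,\lambda}.\tag{5.1}$$
If $k>0$, then $\Phi(\lambda)=\Phi_\alpha$ for some $\alpha$, and $D_\lambda|_{\mathfrak a^*}$ is a nonzero multiple of $s^k$. Take $g=hD_\lambda/|W_\lambda\cap W_{\mathbb R}|$. This series is divisible by $s^\ell$, and (5.1) equals $[h]_{\omega,\lambda}$.

So we may assume that $\lambda$ is regular. Then every power series $u$ is allowed in (3.2), and it suffices to treat $h=s^\ell$.

*Step 2: $\ell=0$.* For each $\gamma$ with parameters $(\omega,\lambda)$, choose $\mu$ such that $\gamma+\mu$ is trivial on $T$ and $\lambda+\mu$ is regular. The weight $\lambda+\mu$ is not $\alpha$-integral for any $\alpha$, so $I(\gamma+\mu)$ is irreducible by Proposition 2.2. By Lemma 5.3, the characteristic function of $W_{\mathbb R}*\gamma$ lies in $\mathscr Z(\lambda)$. Summing over $\gamma$ gives $[1]_{\omega,\lambda}$.

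*Step 3: reformulation for $\ell>0$.* By Lemma 5.1, we have $W\lambda\cap\Omega_\omega=W_{\mathbb R}W_\alpha\lambda$. The $W_{\mathbb R}$-orbits in this set correspond to the pairs $\pm w^{-1}\delta$ in $\Delta$, where $w\in W_\alpha$. At the point $w\lambda+y+s\delta$, the germ (3.2) equals $u(y+s\,w^{-1}\delta)$.

If $\ell=1$, the distinct lines spanned by elements of $\Delta$ are orthogonal. Hence the linear form $u=(\,\cdot\,,\delta)$, multiplied by the projector onto $\omega$, gives a nonzero multiple of $[s]_{\omega,\lambda}$.

Let $\ell=2$. An even function $c$ on $\Delta$ defines a germ with central character $\omega$ by
$$w\lambda+y+s\delta\longmapsto c(w^{-1}\delta)\,s^2.\tag{5.2}$$
Let $\mathcal E$ be the space of those $c$ for which this germ lies in $\mathscr Z(\lambda)$. It contains the restrictions of all quadratic forms. Write $\{\eta\}$ for the characteristic function of $\pm\eta$. We have to show that $\{\delta\}\in\mathcal E$.

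If $\Delta$ has type $A_n$, the form $x_ix_j$ restricts to $-\{e_i-e_j\}$. This settles $\mathfrak{su}(n,1)$. It also settles $\mathfrak{sp}(2,1)$, because $D_3=A_3$.

*Step 4: $\mathfrak{sp}(n,1)$ with $n\ge3$.* Put $m=n+1$. In the coordinates of $C_m$, we have $\rho_M=(\frac12,-\frac12,m-2,\dots,1)$.

Fix $w\in W_\alpha$ and a character $\gamma$ with parameters $(\omega,w\lambda)$. Choose $\mu$ such that $\gamma+\mu$ is trivial on $T$. Then $w\lambda+\mu=\rho_M+a\alpha+y$ with $y\in\mathfrak b_\alpha$, and $\alpha$-integrality forces $a$ to be odd. The root $\delta=2\alpha$ is trivial on $T$, so after adding a multiple of it to $\mu$ we may assume that $a=3$. The $C_m$-coordinates of $w\lambda+\mu$ are now
$$(2,\,1,\,m-2,\,\dots,\,2,\,1).$$

We apply Proposition 2.2. For $\pm\alpha$, we have $p=4(n-1)$ and $q=3$, so reducibility would require $|a|\ge2n-1\ge5$. The weight is not integral for any other indivisible restricted root. Thus $I(\gamma+\mu)$ is irreducible.

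The positive roots orthogonal to $w\lambda+\mu$ are $\pm(e_1-e_{m-1})$ and $\pm(e_2-e_m)$, with suitable signs. Apply Lemma 5.3 and sum over all $\gamma$ with parameters $(\omega,w\lambda)$. Since $w$ is arbitrary, we find that
$$\{e_i+e_j\}-\{e_j+e_k\}+\{e_k+e_l\}-\{e_l+e_i\}\in\mathcal E$$
for all distinct indices $i,j,k,l$. The forms $x_ix_j$ and $x_i^2$ give
$$\{e_i+e_j\}-\{e_i-e_j\}\in\mathcal E,\qquad\sum_{j\ne i}\big(\{e_i+e_j\}+\{e_i-e_j\}\big)\in\mathcal E.$$

A linear functional that kills $\mathcal E$ therefore takes a common value $c_{ij}$ on $\{e_i\pm e_j\}$. These values satisfy $\sum_{j\ne i}c_{ij}=0$, and $c_{ij}-c_{kj}$ does not depend on $j\notin\{i,k\}$. Summing over such $j$ gives $(m-2)(c_{ij}-c_{kj})=0$. So all $c_{ij}$ are equal, and hence zero. Thus $\mathcal E$ contains all even functions.

*Step 5: $\mathfrak f_{4(-20)}$.* In this case $G=F\times G'$ with $F=F_{4(-20)}$. By (5.1), we may translate $\lambda$ and assume that its $F$-component is $\rho_F=\frac12(11,5,3,1)$. The Cartan subgroup of $F$ is connected, so the corresponding principal series of $F$ is the spherical one.

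The form $x_1^2-x_4^2$ restricts to $\{e_1\}-\{e_4\}$. The pair $\pm e_4$ corresponds to the parameter $\frac12(1,5,3,11)$. Its principal series is induced from the representation of $\mathrm{Spin}(7)$ with highest weight $(3,1,1)$, which has dimension $616$. By Frobenius reciprocity, every $\mathrm{Spin}(9)$-type in it has dimension at least $616$. By Proposition 2.3, it has no composition factor in common with the spherical principal series at $\rho_F$.

Restricting to $F$, we see that no irreducible module of $G$ occurs both at $\pm e_1$ and at $\pm e_4$. Now apply Lemma 3.1. Take for $z_\pi$ the germ of $\{e_1\}-\{e_4\}$ if $\pi$ occurs at $\pm e_1$ with central character $\omega$, and take $z_\pi=0$ otherwise. This gives $\{e_1\}\in\mathcal E$. ∎

## 6 Proof of Theorem 1.1

By (3.1) and Corollary 4.2, the center embeds into $\prod_\omega\mathscr A_\omega$. Let $f$ be an element of this product, regarded as a function on $\Gamma$. We must show that $f\in\mathscr H(\tau)$ for all $\tau$.

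**Lemma 6.1.** *For every good $\lambda$, the germ of $f$ over $\lambda$ lies in $\mathscr Z(\lambda)$.*

*Proof.* We may treat one central character $\omega$ at a time and assume that $\lambda\in\Omega_\omega$. By Lemma 5.1, all points of $W\lambda\cap\Omega_\omega$ are good and have the same invariants $\ell$ and $k$. The germ of $f$ is a sum of germs concentrated at these points. So if $\ell\le k$, we are done by Proposition 5.2.

Let $\ell>k$, so that $\Phi(\lambda)=\Phi_\alpha$ and $\lambda$ is $\alpha$-integral. Let $\operatorname{pr}\colon\mathfrak h^*\to\mathfrak b_\alpha$ be the orthogonal projection. The polynomial $u_0(\xi)=f(\lambda+\operatorname{pr}\xi)$ is $W_\alpha$-invariant, so it defines an element of $\mathscr Z(\lambda)$ by (3.2). Condition (A) at the points $\lambda+y$, $y\in\mathfrak b_\alpha$, says that $f-u_0$ is divisible by $s$ at every $w\lambda\in\Omega_\omega$ with $w\in W_\alpha$. This finishes the proof when $\ell-k=1$.

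Let $\ell=2$ and $k=0$. For $y\in\mathfrak b_\alpha$, put $\varphi_y(w^{-1}\delta)=(\partial_\delta f)(w\lambda+y)$. By $W_{\mathbb R}$-invariance, this is a well-defined odd function on $\Delta$. It is additive by (B), and hence linear. Extend it by zero on the orthogonal complement of $\Delta$, and set
$$u_1(\xi)=\varphi_{\operatorname{pr}\xi}(\xi).$$
This is a polynomial on $\mathfrak h^*$, and $f-u_0-u_1$ is divisible by $s^2$ at every $w\lambda$. Proposition 5.2 applies once more. ∎

Fix $\tau$ and consider the finitely generated $Z(\mathfrak g)$-module
$$Q=\big(\mathscr H(\tau)+Z(\mathfrak g)f\big)\big/\mathscr H(\tau).$$
Its support lies in the image of finitely many components of $\Omega$. By Lemma 6.1, the support contains no infinitesimal character of a good point.

A complex variety of dimension at least $r-1$ is not covered by countably many subvarieties of dimension at most $r-2$. So the support of $Q$ is empty or has dimension at most $r-2$. Consequently, the ideal
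$$J=\{u\in R\mid uf\in\mathscr H(\tau)\}$$
is either $R$ or has codimension at least $2$.

By Proposition 2.4, we can expand $f$ in an $R$-basis of $\mathscr H(\tau)$, with coefficients in the fraction field of $R$. The ideal $J$ is generated by their least common denominator. Being principal, it must equal $R$. Hence $f\in\mathscr H(\tau)$, and the theorem follows from (3.1). ∎

## 7 Applications and examples

### 7.1 Comparison with the $p$-adic case

Call a function on the set of irreducible $(\mathfrak g,K)$-modules *regular* if it is constant on the composition factors of each $I(\gamma)$ and the resulting function on $\Gamma$ is polynomial on each component. Every central element gives a regular function.

**Corollary 7.1.** *If the restricted root system is reduced, then $\mathscr Z(G)$ is the algebra of all regular functions.*

*Proof.* Let $f$ be regular. By Lemma 3.1, the germ given by the constant series $f(\gamma)$, $\gamma\in\Gamma(\lambda)$, lies in $\mathscr Z(\lambda)$. So $f$ satisfies Proposition 4.1(i). When all $\ell_\alpha$ equal $1$, the proof of Corollary 4.2 uses only this property and polynomiality. Hence $f$ is central by Theorem 1.1. ∎

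### 7.2 Groups of real rank one

Let $G$ be $\mathrm{SU}(n,1)$ or $\mathrm{Sp}(n,1)$ with $n\ge2$, or $F_{4(-20)}$. Then $W_\alpha=W$. Conditions (A) and (B) split into independent linear systems, one for each finite set $O=W\lambda\cap\Omega_\omega$. Let $S(O)$ be the space of $W_{\mathbb R}$-invariant $2$-jets on $O$ that satisfy this system.

**Lemma 7.2.** *For every such set $O_0$, each element of $S(O_0)$ is the jet of a central element.*

*Proof.* Enumerate the $W_{\mathbb R}$-orbits of components of $\Omega_\omega$ as $C_1,C_2,\dots$. We define $f$ on them in turn. At each stage, we require that for every $O$ the jet defined so far extends to an element of $S(O)$, and to the prescribed element for $O_0$.

For $w\notin W_{\mathbb R}$, the set $C_j\cap wC_i$ is finite. So only finitely many $O$ meet $C_j$ and also meet $C_1\cup\dots\cup C_j$ in more than one $W_{\mathbb R}$-orbit. For these sets and for $O_0$, choose extensions and interpolate them by an invariant polynomial function on $C_j$.

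Any other $O$ that meets $C_j$ meets $C_1\cup\dots\cup C_j$ in a single orbit. An invariant jet on a single orbit always extends to $S(O)$: extend the value by a constant and, when (B) is present, extend the derivative by a linear function on $\Delta$.

Every $O$ lies in finitely many $C_j$. Hence the resulting function belongs to $\mathscr A_\omega$. ∎

*Proof of Theorem 1.2.* Here $\Delta$ has type $D_m$ with $m\ge4$. Even functions on $\Delta$ form a space of dimension $m(m-1)$, while quadratic forms have dimension $m(m+1)/2$, which is smaller. Choose an even function $c$ that is not a quadratic form.

By Lemma 7.2, some $z$ has the $2$-jet (5.2) at $\lambda=\rho$, with $\omega$ trivial. Let $X$ be the direct sum of the corresponding principal series, with coefficients in $\mathbb C[s]/(s^3)$. If $u\in Z(\mathfrak g)$ acted on $X$ as $z$ does, then the quadratic term of $u$ at $\rho$ would restrict to $c$. This is impossible.

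For $\mathrm{Sp}(n,1)$, consider
$$\lambda_\pm=(2,\,\pm1,\,n-1,\,\dots,\,2,\,1).$$
These weights lie in the same $\Omega_\omega$. They are $W$-conjugate but not $W_{\mathbb R}$-conjugate. Since $k_\alpha(\lambda_\pm)=2$, Theorem 1.1 imposes no condition at these points. By Lemma 7.2, some central element takes different values at $\lambda_+$ and $\lambda_-$. It separates the composition factors of the two principal series. ∎

**Remark 7.3.** Corollary 7.1 fails for all the groups in this subsection. Indeed, the proof of Lemma 7.2 with (B) omitted gives a function $f$ that satisfies (A) and violates (B). On each set $O$, its values are those of some central element, again by Lemma 7.2. So $f$ is regular but not central.

**Example 7.4.** Let $G=\mathrm{SU}(n,1)$, and fix a regular integral infinitesimal character and a compatible central character. The $W_{\mathbb R}$-orbits of parameters are indexed by the pairs $\pm(e_i-e_j)$. Let $v_{ij}$ be the value of $f$ at such a parameter, and let $d_{ij}=-d_{ji}$ be its derivative in the direction $e_i-e_j$. Conditions (A) and (B) say that all $v_{ij}$ are equal and that
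$$d_{ij}+d_{jk}=d_{ik}.$$

## Appendix A. Proof of Lemma 2.1

Let $L$ be the root lattice, and let $L'\subset L$ be generated by the real roots and the elements $\beta+\bar\beta$, $\beta\in\Phi$. We first show that every $\xi\in L$ with $\bar\xi=\xi$ lies in $L'$.

Choose $\xi$ of minimal length in its class modulo $L'$, and suppose that $\xi\ne0$. A nonzero element of the root lattice is not minuscule, so some root $\beta$ satisfies $(\xi,\beta)\ge|\beta|^2$. If $\beta$ is real, then $|\xi-\beta|<|\xi|$. Otherwise, $(\xi,\bar\beta)=(\xi,\beta)$ and $|\beta+\bar\beta|<2|\beta|$, so
$$|\xi-\beta-\bar\beta|^2=|\xi|^2-4(\xi,\beta)+|\beta+\bar\beta|^2<|\xi|^2.$$
Both cases contradict minimality.

Now the character $\gamma'-\gamma$ is trivial on $H^0$ and on $Z(G)$. It therefore comes from a character of a subgroup of $\pi_0(\mathbf H_{\rm ad}(\mathbb R))$, where $\mathbf H_{\rm ad}$ is the image of $\mathbf H$ in the adjoint group. Extend it to the whole component group.

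A real torus is a product of factors $\mathbb R^\times$, $S^1$ and $\mathbb C^\times$. Hence the extension equals $\operatorname{sgn}\xi$ for some $\xi\in L$ with $\bar\xi=\xi$. We have shown that $\xi\in L'$, and the characters $\beta+\bar\beta$ are positive. The lemma follows. ∎
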